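\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$}

\title{Coloring highly intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais, Weinstein and Yoshida asked whether, for large $t$, every $t$-intersecting hypergraph can be colored with $2c-2$ colors so that each edge receives at least $c$ of them. Fewer colors do not suffice. For every $c$ we find such a coloring when $t\ge 64^c k^{1/4}(\ln k)^{3/4}$, where $k$ is the largest size of an edge. Random colorings can fail as soon as $t=o(k^{1/2})$. For $c=4$ and $c=5$ we answer the question affirmatively with no restriction on $k$.
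\end{abstract}

A vertex coloring of a hypergraph is {\em $c$-strong} if no edge $e$ receives fewer than $\min\{|e|,c\}$ colors. A hypergraph is {\em $t$-intersecting} if every two edges share $t$ or more vertices. All hypergraphs here are finite. Let $\chi(t,c)$ be the least number of colors that suffices for a $c$-strong coloring of every $t$-intersecting hypergraph. The value $\chi(1,2)=3$ goes back to Erd\H os and Lov\'asz \cite{EL}, and the general function was introduced by Blais, Weinstein and Yoshida \cite{BWY}. It is infinite for $t\le c-2$. Colucci and Gy\'arf\'as \cite{CG} proved $\chi(2,3)=5$, and Hendrey, Illingworth, Kam\v cev and Tan \cite{HIKT} proved that $\chi(c-1,c)$ is always finite. For $t\ge 2c$ it is shown in \cite{BWY} that $2c-2\le\chi(t,c)<2c^2$, and the following question is raised.

\begin{problem}\label{limit} {\rm(\cite{BWY})} Is it true for every $c$ that $\chi(t,c)=2c-2$ for all sufficiently large $t$?
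\end{problem}

The answer is known to be positive for $c=2$, and we know of no published answer for a larger $c$. The number $2c-2$ is delicate, because for every way of halving the set of colors, neither half may contain an edge. Take the $k$-element subsets of a $(2k-t)$-element set. Each half of the colors must then be used on more than $k-t$ and fewer than $k$ vertices, so a random coloring almost surely fails when $t=o(k^{1/2})$. Our main result gives the conjectured number of colors far below this point.

\begin{theorem}\label{main} Let $c\ge 2$ and let $\cH$ be a $t$-intersecting hypergraph whose edges have at most $k$ vertices. If
$$t\ge 64^c\,k^{1/4}(\ln k)^{3/4},$$
then $\cH$ has a $c$-strong coloring with $2c-2$ colors.
\end{theorem}

There is no restriction on the number of vertices or edges. The number of colors cannot be lowered: the $(c-1)t$-element subsets of a $(2c-3)t$-element set satisfy the condition for large $t$, and in a coloring with $2c-3$ colors the $c-1$ largest classes together contain an edge. For small $c$ we can dispense with $k$.

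\begin{theorem}\label{small} $\chi(t,4)=6$ for $t\ge 11$, and $\chi(t,5)=8$ for $t\ge 36$.
\end{theorem}

Merging the eight colors in pairs takes care of $c=3$, so Problem \ref{limit} has a positive answer for all $c\le 5$. For $c\ge 6$ we do not settle it. Theorem \ref{main} shows that counterexamples would need edges of size at least $t^{4-o(1)}$.

The proofs use the Borsuk--Ulam method in the manner of consensus halving \cite{SS}. Dupr\'e la Tour and Fujii \cite{DF} and Hollender, Manurangsi, Meka and Suksompong \cite{HMMS} used this method to balance non-additive set functions over the color classes, when the number of colors is a prime power. Here we have to balance all unions of half of the classes, and for $c>2$ no permutation of the colors sends each of these unions to its complement. We create such a symmetry by giving the vertices signs, and then show that the signs can be removed at a small cost.

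From now on $\cH$ has vertex set $V$ and at least two edges, and $m=c-1$. For $S\subseteq V$ put
$$d(S)=\min_{e\in E(\cH)}|e\setminus S|,\qquad f(S)=d(V\setminus S)-d(S).$$
Then $f(V\setminus S)=-f(S)$, and adding a vertex to $S$ changes $f$ by at most $2$. If $\cH$ is $t$-intersecting and $S$ contains an edge, then $f(S)\ge t$.

Let $\cI$ be the family of $m$-element subsets of $\{1,\dots,2m\}$ containing $1$, and let $N=|\cI|\le 4^{c-2}$. Put $r_I(a)=1$ if $a\in I$ and $r_I(a)=-1$ otherwise. A {\em signed coloring} gives each vertex $v$ a color $a_v\in\{1,\dots,2m\}$ and a sign $s_v\in\{1,-1\}$. It defines the sets
$$S_I=\{v\in V: s_vr_I(a_v)=1\},\qquad I\in\cI.$$
Reversing all signs replaces every $S_I$ by its complement. When all signs are $1$, the sets $S_I$ and their complements are exactly the unions of $m$ color classes.

For $0\le\theta\le1$ let $\E_\theta$ denote expectation when all colors and signs are independent, the colors are uniform, and the signs have mean $\theta$. Thus $\theta=0$ gives a uniform signed coloring and $\theta=1$ gives an ordinary one. The next lemma compares the two. It is in the spirit of the invariance principle \cite{MOO}, but its error is multiplicative, so it applies to very unlikely events. It needs no intersection condition.

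\begin{lemma}\label{compare} Suppose that the edges of $\cH$ have at most $k$ vertices and $0<\lambda\le 1/(2N)$. Let
$$\Psi=\exp\Big(-\lambda\sum_{I\in\cI}|f(S_I)|\Big),\qquad K(\theta)=-\ln\E_\theta\Psi .$$
Then $K(1)\le \frac43K(0)+16N^5\lambda^4k$.
\end{lemma}

\noindent{\bf Proof.} Write $\sigma=N\lambda\le 1/2$, $\E=\E_\theta$ and $Z=Z(\theta)=\E\Psi$. For a vertex $v$ and $I\in\cI$ define $B_{I,v}$ and $\delta_{I,v}$ by
\begin{align*}
\exp(-\lambda|f(S_I\cup\{v\})|)&=B_{I,v}(1+\delta_{I,v}),\\
\exp(-\lambda|f(S_I\setminus\{v\})|)&=B_{I,v}(1-\delta_{I,v}).
\end{align*}
These numbers depend only on $S_I\setminus\{v\}$, and $|\delta_{I,v}|\le\tanh\lambda\le\lambda$. With $B_v=\prod_IB_{I,v}$ and $u_{I,v}=\delta_{I,v}r_I(a_v)$ we have
$$\Psi=B_v\prod_{I\in\cI}(1+s_vu_{I,v}),\qquad\mbox{so}\quad B_v/2\le\Psi\le 2B_v.$$
Let $p_{j,v}$ be the $j$-th elementary symmetric polynomial of the $N$ numbers $u_{I,v}$, so that $|p_{j,v}|\le\sigma^j/j!$. Put $q_v=p_{1,v}+p_{3,v}+p_{5,v}+\cdots$. Then
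$$\Psi=B_v(1+p_{2,v}+p_{4,v}+\cdots)+s_vB_vq_v,$$
and neither $B_v$ nor any $p_{j,v}$ depends on $s_v$. Therefore
\begin{equation}\label{ident}
Z'=\sum_v\E(B_vq_v),\qquad
\E\big((s_v-\theta)p_{2,v}\Psi\big)=(1-\theta^2)\,\E(B_vp_{2,v}q_v).
\end{equation}

\medskip
\noindent{\bf Step 1.} Few vertices contribute.

\noindent Call $v$ {\em active} if some $\delta_{I,v}$ is nonzero, and let $A_v$ be the indicator of this event. It does not depend on $a_v$ or $s_v$. We claim that
\begin{equation}\label{active}
\sum_v\E(B_vA_v)\le 8NkZ.
\end{equation}
Say that $v$ is {\em critical} for a set $T$ if $v\in T$ and $d(T\setminus\{v\})>d(T)$. Such a vertex lies in every edge $e$ with $|e\setminus T|=d(T)$, so $T$ has at most $k$ critical vertices. Let $C_v$ be the indicator that $v$ is critical for one of the $2N$ sets $S_I$, $V\setminus S_I$. Then $\sum_vC_v\le 2Nk$.

Fix the signed coloring outside $v$ and suppose that $v$ is active. For some $I$, the vertex $v$ is critical for $S_I\cup\{v\}$ or for $(V\setminus S_I)\cup\{v\}$. Since $v$ falls into $S_I$ with probability exactly $1/2$, we have $C_v=1$ with probability at least $1/2$. As $\Psi\ge B_v/2$, this gives $\E(B_vA_v)\le4\E(\Psi C_v)$. Summing over $v$ proves (\ref{active}).

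The average of $p_{1,v}$ over the color $a_v$ is zero, so the average of $q_v$ is at most $\sigma^3A_v$ in absolute value. By (\ref{ident}) and (\ref{active}),
\begin{equation}\label{crude}
|K'|\le 8Nk\sigma^3 .
\end{equation}
In the next two steps we gain another factor $\sigma$.

\medskip
\noindent{\bf Step 2.} The cubic terms can be expressed through pairs of sets.

\noindent We have
$$p_{1,v}\,p_{2,v}=3p_{3,v}+\sum_{I\ne J}u_{I,v}^2u_{J,v},$$
where the sum is over ordered pairs. Since $u_{I,v}^2=\delta_{I,v}^2$ does not depend on $a_v$, this sum has average zero over $a_v$. Hence $3q_v-p_{2,v}q_v$ has the same average over $a_v$ as
$$3(p_{5,v}+p_{7,v}+\cdots)-p_{2,v}(p_{3,v}+p_{5,v}+\cdots),$$
which is at most $\sigma^5A_v$ in absolute value. Put $Y=\sum_v(s_v-\theta)p_{2,v}$. For $\theta<1$ we get from (\ref{ident}) and (\ref{active})
\begin{equation}\label{fine}
\Big|3Z'-\frac{\E(Y\Psi)}{1-\theta^2}\Big|\le 8Nk\sigma^5Z.
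\end{equation}
Notice that $Y$ is the sum, over unordered pairs of distinct $I,J\in\cI$, of
$$Y_{IJ}=\sum_v(s_v-\theta)w_v,\qquad\mbox{where}\quad w_v=u_{I,v}u_{J,v}.$$

\medskip
\noindent{\bf Step 3.} Two of the sets reveal nothing about the signs.

\noindent Fix distinct $I,J$. As $|I|=|J|=m$, the pairs $(r_I(a),r_J(a))$ and $(-r_I(a),-r_J(a))$ have the same distribution for a uniform color $a$. Thus the pair $(S_I,S_J)$ is independent of the sequence of all signs. On the other hand,
$$w_v=\delta_{I,v}\,\delta_{J,v}\cdot s_vr_I(a_v)\cdot s_vr_J(a_v)$$
is determined by $(S_I,S_J)$, and $|w_v|\le\lambda^2A_v$.

Suppose that $\theta\le1-\sigma$. Set $\rho=\sqrt{1-\theta^2}\ge\sqrt\sigma$ and $\beta=N^2/\rho$, so that $|\beta(s_v-\theta)w_v|\le2\sigma^2/\rho\le1$. Condition on $(S_I,S_J)$. The variables $s_v-\theta$ remain independent, with mean $0$ and variance $\rho^2$. Using $\exp y\le1+y+y^2$ for $|y|\le1$, we obtain
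$$\E\exp U\le1,\qquad\mbox{where}\quad U=-\beta Y_{IJ}-\beta^2\rho^2\sum_vw_v^2 .$$
Jensen's inequality for the probability density $\Psi/Z$, together with $\Psi\le1$, gives
$$\frac{\E(U\Psi)}{Z}\le\ln\frac{\E(\Psi\exp U)}{Z}\le K .$$
Also $\E(\Psi\sum_vw_v^2)\le16Nk\lambda^4Z$, by (\ref{active}) and $\Psi\le2B_v$. Consequently
$$-\frac{\E(Y_{IJ}\Psi)}{Z}\le\frac K\beta+16\beta\rho^2Nk\lambda^4=\frac{\rho}{N^2}\,(K+16Nk\sigma^4).$$
Add this over the fewer than $N^2/2$ pairs and substitute into (\ref{fine}). Since $K'=-Z'/Z$,
$$K'\le\frac{K+16Nk\sigma^4}{6\rho}+\frac83Nk\sigma^5\le\frac{K+24Nk\sigma^4}{6\sqrt{1-\theta^2}} .$$
So on the interval $[0,1-\sigma]$ the quantity $K+24Nk\sigma^4$ grows by a factor of at most $\exp(\pi/12)<4/3$, and $K(1-\sigma)\le\frac43K(0)+8Nk\sigma^4$. By (\ref{crude}), the interval $[1-\sigma,1]$ adds at most $8Nk\sigma^4$ more. \qed

\bigskip
Our topological tool is the following variant of a lemma of Volovikov \cite{V}. The case $h=0$ is contained in his lemma, and the proof is the standard one, with the properties of Stiefel--Whitney classes taken from \cite{MS}. For a finite group $G$ let $X(G,N)$ be the join of $N+1$ copies of the discrete space $G$. Its points are the formal sums $\alpha_0g_0+\dots+\alpha_Ng_N$ with $g_j\in G$, $\alpha_j\ge0$ and $\sum\alpha_j=1$. It is $(N-1)$-connected, and $G$ acts on it freely by translating all the $g_j$.

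\begin{lemma}\label{top} Let $G=\Z_2^\ell$ act linearly on an $N$-dimensional real space $W$, with no nonzero vector fixed by all of $G$, and let $X=X(G,N)$. Let $F:X\times[0,1]\to W$ be continuous and equivariant, and let $h:X\times[0,1]\to\R$ be continuous and invariant. Suppose that $h\ge0$ at the zeros of $F$ in $X\times\{0\}$ and $h\le0$ at the zeros of $F$ in $X\times\{1\}$. Then $F$ and $h$ have a common zero. In particular, every continuous equivariant map $X\to W$ has a zero.
\end{lemma}

\noindent{\bf Proof.} Cohomology is taken modulo $2$. The map $F$ is a section of the vector bundle with fiber $W$ over $P=(X/G)\times[0,1]$. Since $W$ is a sum of nontrivial one-dimensional representations, its top Stiefel--Whitney class is a product of nonzero linear forms in the polynomial ring $H^*(BG)$. The map $H^N(BG)\to H^N(P)$ is injective because $X$ is $(N-1)$-connected. Thus the top class $w\in H^N(P)$ of our bundle is nonzero.

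Suppose that there is no common zero. Then the zero set of $F$ in $P$ is the disjoint union of two closed sets, $D_+$ where $h>0$ and $D_-$ where $h<0$. Pulling back the Thom class by $F$ shows that $w$ comes from
$$H^N(P,P\setminus(D_+\cup D_-))=H^N(P,P\setminus D_+)\oplus H^N(P,P\setminus D_-).$$
So $w=w_++w_-$, where $w_\pm$ restricts to zero on $P\setminus D_\pm$. But $P\setminus D_+$ contains $(X/G)\times\{1\}$ and $P\setminus D_-$ contains $(X/G)\times\{0\}$, and both ends are deformation retracts of $P$. Hence $w_+=w_-=0$, a contradiction. \qed

\bigskip
We turn a point $z=\alpha_0g_0+\dots+\alpha_Ng_N$ into sequences of a given length $M$ as follows. Cut $[0,M)$ into consecutive half-open intervals of lengths $\alpha_0M,\dots,\alpha_NM$, labeled $g_0,\dots,g_N$. For $0\le\xi<1$ let $z(\xi)\in G^M$ be the sequence of labels at the points $\xi,1+\xi,\dots,M-1+\xi$. Each $z(\xi)$ changes its value at most $N$ times, and for fixed $z$ all the sequences $z(\xi)$ agree outside a set of at most $N$ positions. For any real function $\varphi$ on $G^M$, the average $\int_0^1\varphi(z(\xi))\,d\xi$ is continuous in $z$.

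\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} We may assume $k\ge2$. Put $Q=k^{1/4}(\ln k)^{3/4}$. From $k\ge t\ge64^cQ$ it follows that $k\ge8N$ and $Q\ge1$. We first show that a uniform signed coloring $x$ satisfies
\begin{equation}\label{likely}
\Pr\big(|f(S_I)|\le4N(N+1)\mbox{ for all }I\in\cI\big)\ge\tfrac14k^{-2N}.
\end{equation}

Put each vertex into one of $M=k^2$ blocks, uniformly and independently of everything else. For $\eta\in\{1,-1\}^M$ let $x^\eta$ be obtained from $x$ by multiplying the signs in the $i$-th block by $\eta_i$. For each fixed $\eta$, the signed coloring $x^\eta$ is uniform and independent of the blocks. Let $\mathcal{E}$ be the set of sequences $\eta$ with at most $N$ sign changes, so $|\mathcal{E}|\le2M^N$.

For each $T\subseteq V$ fix in advance an edge $e_T$ with $|e_T\setminus T|=d(T)$. Consider the sets $T=S_I(x^\eta)$ and $T=V\setminus S_I(x^\eta)$, for $I\in\cI$ and $\eta\in\mathcal{E}$. For each of them, $e_T$ is independent of the blocks, so a given block contains at least $2N+3$ of its vertices with probability at most $(k/M)^{2N+3}$. Since
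$$2M^N\cdot2N\cdot M\cdot(k/M)^{2N+3}=4N/k\le1/2,$$
with probability at least $1/2$ each of these edges meets every block in at most $2N+2$ vertices. Suppose that this happens.

Let $\eta,\eta'\in\mathcal{E}$ differ in at most $N$ positions. If $T$ is one of the sets above for $\eta$ and $T'$ is the corresponding set for $\eta'$, then
$$d(T')\le|e_T\setminus T'|\le d(T)+N(2N+2),$$
and the same holds with $T,T'$ exchanged. Therefore
\begin{equation}\label{close}
|f(S_I(x^\eta))-f(S_I(x^{\eta'}))|\le4N(N+1).
\end{equation}
Apply Lemma \ref{top} with $G=\{1,-1\}$, acting on $W=\R^{\cI}$ by multiplication, to the map
$$z\mapsto\Big(\int_0^1f\big(S_I(x^{z(\xi)})\big)\,d\xi\Big)_{I\in\cI}.$$
It is equivariant, since reversing all signs complements every $S_I$. At a zero $z$ of this map, (\ref{close}) shows that $\eta=z(0)\in\mathcal{E}$ satisfies $|f(S_I(x^\eta))|\le4N(N+1)$ for all $I$. Thus with probability at least $1/2$, one of the at most $2k^{2N}$ uniform signed colorings $x^\eta$ has the property in (\ref{likely}). This proves (\ref{likely}).

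Now take $\lambda=\frac1{2N}(\ln k/k)^{1/4}$ in Lemma \ref{compare}. By (\ref{likely}),
$$K(0)\le3N\ln k+4\lambda N^2(N+1).$$
Some ordinary coloring has $\Psi\ge\exp(-K(1))$, and for this coloring
\begin{align*}
\sum_{I\in\cI}|f(S_I)|\le\frac{K(1)}\lambda
&\le\frac{4N\ln k}\lambda+\frac{16}3N^2(N+1)+16N^5\lambda^3k\\
&=10N^2Q+\frac{16}3N^2(N+1)\le21N^3Q<64^cQ\le t.
\end{align*}
Hence no $S_I$ and no $V\setminus S_I$ contains an edge. In other words, no edge is covered by $c-1$ color classes, and the coloring is $c$-strong. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{small}.} The example after Theorem \ref{main} gives the lower bounds. For the upper bounds let $V=\{1,\dots,n\}$, and take the sequences $z(\xi)$ of length $M=n$. Put $\varphi(S)=1$ if $S$ contains an edge, $\varphi(S)=-1$ if $V\setminus S$ contains an edge, and $\varphi(S)=0$ otherwise. This is well defined because $\cH$ is intersecting.

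In both cases we consider families of colorings $\kappa_\xi$, $0\le\xi<1$, which all agree outside a set $C$ of fewer than $t$ vertices. For a set $I$ consisting of half of the colors put
$$\Phi(I)=\int_0^1\varphi(\kappa_\xi^{-1}(I))\,d\xi .$$
The function $\Phi$ is {\em odd}, that is, it changes sign when $I$ is replaced by its complement. It suffices to find a family with $\Phi=0$. Indeed, for a given $I$ the integrand cannot take both values $1$ and $-1$, since the two edges responsible would meet only inside $C$. So $\Phi=0$ makes every integrand vanish almost everywhere, and almost every $\kappa_\xi$ is $c$-strong.

\medskip
\noindent{\bf Case 1.} $c=5$ and $t\ge36$.

\noindent Use the elements of $G=\Z_2^3$ as colors. Every $4$-element subset of $G$ is a translate of its complement. This is clear for an affine plane. Any other $4$-element set is a translate of $\{0,g_1,g_2,g_3\}$ for a basis $g_1,g_2,g_3$, and adding $g_1+g_2+g_3$ takes it to its complement. Thus the $35$-dimensional space $W$ of odd functions on the $4$-element subsets contains no nonzero vector fixed by $G$. For $z\in X(G,35)$ let $\kappa_\xi=z(\xi)$, so that $|C|\le35$. The map $z\mapsto\Phi$ is equivariant, and it has a zero by Lemma \ref{top}.

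\medskip
\noindent{\bf Case 2.} $c=4$ and $t\ge11$.

\noindent Use the disjoint union of $G_1=\Z_2^2$ and $G_2=\Z_2$ as the set of colors. The group $G=G_1\times G_2$ acts on it by translating each part. For $(z,\tau)\in X(G,9)\times[0,1]$ let $\kappa_\xi$ give vertex $i$ the $G_2$-coordinate of the $i$-th term of $z(\xi)$ if $i-1+\xi<\tau n$, and the $G_1$-coordinate otherwise. Then $|C|\le10$, and $\Phi$ depends continuously and equivariantly on $(z,\tau)$.

There are twelve triples of colors with exactly two elements in $G_1$, and each of them is taken to its complement by some element of $G$. Let $W_1$ be the $6$-dimensional space of odd functions on these triples. There are four triples inside $G_1$, permuted transitively by $G$. Let $W_2$ be the $3$-dimensional space of functions on them with sum zero. The remaining four triples are the complements of these. The space $W=W_1\oplus W_2$ has dimension $9$ and contains no nonzero vector fixed by $G$. Let $h$ be the average of $\Phi$ over the four triples inside $G_1$. Let $F\in W$ consist of $\Phi$ on the twelve triples and of $\Phi-h$ on the four triples inside $G_1$.

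If $\tau=1$, the colors of $G_1$ are not used, so $h=-1$. If $\tau=0$, only the colors of $G_1$ are used. Suppose that in addition $F=0$ and $h<0$. Then $\Phi(G_1\setminus\{a\})<0$ for every $a\in G_1$, so the class of color $a$ contains an edge in some $\kappa_\xi$. Two such edges for different colors meet only inside $C$, which is impossible. Hence Lemma \ref{top} applies and gives a point where $F=0$ and $h=0$, that is, $\Phi=0$. \qed

\end{document}
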